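\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem*{icorollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
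\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\Lotimes}{\otimes^{L}}

\title[Integral skew Howe duality]{Integral skew Howe duality and natural comparison of knot homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mackaay and Webster showed that, in characteristic zero, the $\mathfrak{sl}_n$
link homology defined by tensor product algebras is isomorphic to
Khovanov--Rozansky homology. We prove this comparison over $\Z$, and so over
every commutative ring, for all labels. For fundamental labels we show that it
extends to the equivariant theory and intertwines the maps induced by link
cobordisms up to sign. This proves Webster's functoriality conjecture in type
A, up to signs which can be corrected.

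The main step is to construct the skew Howe dual action over $\Z$, without
category $\mathcal O$. We deform the derived categories by means of matrix
factorizations. The deformed categories are generically semisimple, and there
the relations become identities between small explicit matrices.
\end{abstract}
\maketitle

\section{Introduction}

The Reshetikhin--Turaev invariants of $\mathfrak{sl}_n$ have been categorified
in many ways. Two of the resulting theories concern us here, and much more is
known about the first than about the second.
\begin{itemize}
\item Khovanov--Rozansky homology \cite{KR}, with its extensions to fundamental
labels \cite{Wu,Yon} and to arbitrary labels \cite{Cau}, has a description by
foams \cite{QR}. We denote it by $\cH$. It is defined over $\Z$. For fundamental
labels it has an equivariant version $\cH_S$ over $S=\Z[u_1,\dots,u_n]$, and it
is functorial for link cobordisms \cite{RW,ETW}.
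\item Webster's homology $\cK$ is built from bimodules over tensor product
algebras \cite{Web}. It makes sense for every simple Lie algebra and every
field. For minuscule labels Webster attached maps to the handles of a
cobordism, and conjectured that their composite does not depend on the Morse
function \cite[Conj.~8.13]{Web}.
\end{itemize}
Mackaay and Webster proved that these theories agree in type A
\cite[Thm.~A]{MW}. Their proof passes through parabolic category $\mathcal O$
and its Koszul duality, so it applies in characteristic zero, and it does not
treat cobordisms. For $n=2$ there is a direct comparison \cite{WebTGK}, which is
valid over $\Z$, as noted in \cite{LS}. We know of no integral comparison for
general $n$. One does not follow formally from \cite{MW}: already the trefoil
has torsion $\Z/n$ in $\cH$ (see \cite{Wan}).

\begin{itheorem}\label{thmA}
Let $L$ be an oriented framed link labeled by irreducible representations of
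$\mathfrak{sl}_n$.
\begin{enumerate}
\item For every commutative ring $\Bbbk$ we have
\[\cK^{i,j}(L;\Bbbk)\cong\cH^{i+j,-j}(L;\Bbbk),\]
after an overall grading shift that does not depend on $\Bbbk$.
\item If the labels are fundamental, Webster's complex deforms to a complex of
free $S$-modules which, after the same regrading, computes $\cH_S(L)$.
\item For fundamental labels, the isomorphisms in \textup{(1)} intertwine, up to
sign, Webster's cobordism maps with those of Ehrig, Tubbenhauer and Wedrich.
This holds for any choice, over $\Z$, of the isomorphisms and adjunctions that
enter Webster's definition.
\end{enumerate}
\end{itheorem}

\begin{icorollary}
Webster's conjecture holds for $\mathfrak{sl}_n$ up to sign. After the signs of
the maps for elementary cobordisms are adjusted, $\cK$ is a functor on link
cobordisms in $\mathbb R^3\times[0,1]$, isomorphic to the functor $\cH$.
\end{icorollary}

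Parts (2) and (3) are proved only for fundamental labels, which are the labels
for which Webster defines cobordism maps. We prove nothing about other Lie
types.

As in \cite{MW}, the comparison comes from a dual action of the 2-category
$\cU_\ell$ categorifying $U_q(\mathfrak{gl}_\ell)$. Let $T^\Bp$ be the algebra
over $\Z$ categorifying
$\bigwedge^{p_1}\mathbb C^n\otimes\dots\otimes\bigwedge^{p_\ell}\mathbb C^n$.
We define an $S$-linear deformation $\cD_\Bp$ of its derived category.

\begin{itheorem}\label{thmB}
The 2-category $\cU_\ell$ acts $S$-linearly on the categories $\cD_\Bp$. Up to
shift, divided powers act by the ladder bimodules of \cite{MW}, and Rickard
complexes act by Webster's braiding functors. Setting $u=0$, the same holds for
perfect complexes over $T^\Bp\otimes\Bbbk$, for every commutative ring $\Bbbk$.
\end{itheorem}

The ladder bimodules and the outline of the dual action are due to Mackaay and
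Webster. What is new is the way the relations are proved. We replace linear
complexes of projectives by a class of tilting objects, as Achar and Riche do in
modular Koszul duality \cite{AR}. Morphism spaces between these objects are free
over $S$, so relations can be checked after localization. The deformation uses
Eisenbud's operators \cite{Eis}, in the spirit of \cite{AMRW}. The localized
category resembles the deformed foams of \cite{RoW} and the unfurled KLR
algebras of \cite{WebU}. The treatment of cobordisms adapts the rigidity
argument of Khovanov and Bar-Natan \cite{Kho,BN}, and that of arbitrary labels
uses the infinite twists of Rozansky and Cautis \cite{Roz,Cau}.

Section \ref{sec:back} recalls the two theories and defines the deformation.
Section \ref{sec:ladder} computes the effect of ladder bimodules on standard
modules and describes their localization. Section \ref{sec:action} constructs
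the action. Section \ref{sec:knot} identifies the braiding and proves Theorem
\ref{thmA}.

\section{Background}\label{sec:back}

Fix $n\ge2$ and write $[m]=\{1,\dots,m\}$. All modules are graded. The shift
$(1)$ lowers the internal degree, $[1]$ is the homological shift, and
$\tw1=[1](-1)$ is the Tate twist. A map $M\to N\tw d$ has bidegree $(d,-d)$, and
we say that it has degree $d$. A bigraded abelian group is {\bf pure} if it is
free and concentrated in the bidegrees $(2d,-2d)$, $d\in\Z$. Statements in
\cite{MW} are numbered as in the arXiv version.

We often pass from fields to $\Z$ in the following way. A finitely generated
abelian group is free if its dimensions over all fields agree, and a bounded
complex of such groups is acyclic if its derived base change to every field is.

\subsection{Skew Howe duality and foams}\label{sec:foams}

The objects of $\cU_\ell$ are the sequences $\Bp=(p_1,\dots,p_\ell)$, and $F_i$
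moves one unit from $p_i$ to $p_{i+1}$. By \cite[\S5.1]{Rou} and \cite{Bru16},
an action of $\cU_\ell$ is given by functors $F_i$ with right adjoints $E_i$,
and natural transformations $x\colon F_i\to F_i$ and
$\psi\colon F_{i'}F_i\to F_iF_{i'}$, with the following properties.
\begin{enumerate}
\item[(U1)] The KLR relations hold. We take $Q_{i,i+1}(s,t)=s-t=Q_{i+1,i}(t,s)$.
The opposite sign convention is obtained by rescaling $\psi$.
\item[(U2)] For $i\ne i'$, the mate $\sigma_{ii'}\colon F_{i'}E_i\to E_iF_{i'}$
of $\psi$ is invertible.
\item[(U3)] Let $\lambda=p_i-p_{i+1}$. Together with the units or counits
carrying $0,\dots,|\lambda|-1$ dots, $\sigma_{ii}$ gives an isomorphism
$F_iE_i\oplus\Id^{\oplus\lambda}\to E_iF_i$ if $\lambda\ge0$, and
$F_iE_i\to E_iF_i\oplus\Id^{\oplus-\lambda}$ if $\lambda\le0$.
\end{enumerate}

Let $\Theta_i$ be the Rickard complex, with the conventions of \cite{QR,MW}.
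When $p_i=p_{i+1}=1$ it is the unit $[\Id\to E_iF_i]$. In an integrable action
the Rickard complexes are invertible and satisfy the braid relations and the
{\bf fork slide} relations, which move a trivalent vertex past a crossing. See
\cite{Cau}, in particular Lemma 5.2. These equivalences hold over $\Z$
\cite[Prop.~4.10]{QR}, \cite[\S3]{ETW}.

A link diagram $D$ with fundamental labels determines a complex $\cZ(D)$ of
1-morphisms from $\Lambda=(n^r,0^{\ell-r})$ to itself, for large $r$ and
$\ell-r$ \cite[\S4]{QR}. A downward strand labeled $a$ is treated as an upward
strand labeled $n-a$. Cups and caps are divided powers between $(a,n-a)$ and
$(n,0)$. Crossings are Rickard complexes or their inverses, which are also used
to move the strands labeled $0$ or $n$.

\begin{theorem}[{Rouquier \cite[Prop.~5.6]{Rou}, \cite[\S4]{Rou12}}]\label{thm:rou}
Let $C$ be an object of weight $\Lambda$ in an integrable action, with $E_iC=0$
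for all $i$. The full subcategory on the objects $XC$, for $X$ a 1-morphism, is
obtained from the universal highest weight action of weight $\Lambda$ by base
change to $\End(C)$. The base change is determined by the coefficients of the
cyclotomic polynomial, of degree $n$, satisfied by the dot on $F_rC$.
\end{theorem}

So the complex $\Hom(C,\cZ(D)C)$ is the same for all actions in which
$\End(C)=S$ and this polynomial is $\prod_j(x-u_j)$. Foams give such an action
\cite{QR,RW}. The cohomology of this complex is $\cH_S(L)$, and its reduction
modulo $u$ computes $\cH(L)$.

\subsection{Categorifications of tensor products}

For $\Bp$ with entries in $[0,n]$, let $T^\Bp$ be the algebra of Stendhal
diagrams with red strands $\omega_{p_1},\dots,\omega_{p_\ell}$, modulo the usual
local relations and the violated diagrams \cite[\S2.2.2]{MW}. We take it over
$\Z$. Red strands labeled $0$ or $n$ can be erased, up to Morita equivalence.
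Let $X_\Bp$ be the set of sequences $A=(A_1,\dots,A_\ell)$ of subsets of $[n]$
with $|A_k|=p_k$. The following facts hold over every field
\cite[\S\S4--5]{Web}.
\begin{itemize}
\item The algebra $T^\Bp$ is finite dimensional and quasi-hereditary. Its
standard modules $\Delta_A$, $A\in X_\Bp$, categorify the pure tensors. The
graded dimensions of $T^\Bp$ and $\Delta_A$ do not depend on the field.
Reflection of diagrams gives a duality which fixes the simple modules and takes
$\Delta_A$ to $\nabla_A$.
\item The module $\Delta_A$ is generated at an idempotent whose $k$th block of
black strands lowers $\omega_{p_k}$ to the weight of $A_k$. It is killed by the
idempotents obtained by moving black strands to earlier blocks.
\item There are exact functors $\fE_i,\fF_i$, biadjoint up to shift, and
$\fF_i\Delta_A$ has the standard filtration prescribed by the coproduct.
\item Cutting $\Bp$ into consecutive pieces gives an exact standardization
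functor $\mathbb S$, which takes external products of standard modules to
standard modules.
\end{itemize}
Hence $T^\Bp$, $\Delta_A$ and $\nabla_A$ are free over $\Z$, and $T^\Bp$ has
finite global dimension. The $\Delta_A$ form a full exceptional collection, and
$\RHom(\Delta_A,\nabla_B)$ is $\Z$ for $A=B$ and $0$ otherwise. If the groups
$\Ext^*(M,\nabla_A)$ are all free, then $M$ is an iterated extension of shifts
of the $\Delta_A$, with multiplicities read off from these groups. The dual
statement holds as well.

\subsection{Matrix factorizations}

Give each $u_j$ bidegree $(2,-2)$. Let $d_i\in T^\Bp$ be the sum of the dots on
all strands labeled $i$. These elements are central. Put
\[\Omega=\sum_{i=1}^{n-1}(u_i-u_{i+1})\,d_i .\]
A {\bf factorization} is a finitely generated bigraded $T^\Bp$-module $M$ with a
$T^\Bp[u]$-linear operator $\delta$ on $M[u]$, of bidegree $(1,0)$, such that
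$\delta^2=\Omega$. Its reduction $\overline M$ modulo $u$ is a bounded complex.
The $d_i$ kill $\Delta_A$ and $\nabla_A$ for degree reasons, so these modules
are factorizations with $\delta=0$.

Let $\cD_\Bp$ be the $S$-linear dg category of factorizations with $M$
projective. Every factorization has a resolution by an object of $\cD_\Bp$, that
is, a closed map from one which is a quasi-isomorphism modulo $u$. To see this,
cover it by a contractible factorization $P[u]\oplus\delta P[u]$ with $P$
projective, pass to the kernel, and repeat. The process stops because the global
dimension is finite, and we take the total complex.

A morphism complex in $\cD_\Bp$ is free over $S$, and its reduction modulo $u$
is $\RHom(\overline M,\overline N)$. The $u$-adic filtration is finite in each
bidegree. Therefore a morphism is invertible as soon as it is so modulo $u$, and
the $\Delta_A$ form a full exceptional collection over $S$, with dual collection
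$\nabla_A$. In particular idempotents split.

A bimodule on which the left and right actions of each $d_i$ agree gives a
functor between these categories, by tensoring and resolving. This applies to
all the ladder and braiding bimodules below, since symmetric sums of dots slide
through their diagrams. Functors are always understood at the dg level, up to
natural quasi-isomorphism.

\subsection{Hochschild classes}

\begin{lemma}\label{lem:y}
For each $k\in[\ell]$, the identity functor of the cohomology category of
$\cD_\Bp$ has an endomorphism $y_k$ of degree $2$ which acts on $\Delta_A$ by
$\sum_{j\in A_k}u_j$.
\end{lemma}

\begin{proof}
If $p_k$ is $0$ or $n$, take a scalar. Otherwise deform $T=T^\Bp$ to an algebra
$\hat T$ over $\Z[z]/(z^2)$, by declaring that a bigon between the $k$th red
strand and a black strand labeled $p_k$ equals the dot minus $z$.

We first check that $\hat T$ is flat, which can be done over a field. Let
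$\tilde T$ be the algebra in which violated diagrams are not killed. Its
deformation is flat \cite[\S2.4]{MW}, and $T\Lotimes_{\tilde T}T\cong T$
\cite[Lem.~2.17]{MW}. Thus $\Ext^2_{\tilde T}(T,T)=0$, and the module $T$ has a
flat lift. This lift is cyclic and is killed by the violated idempotents, so it
is a quotient of $\hat T$. Hence $\dim\hat T=2\dim T$, as required.

Given $M\in\cD_\Bp$, lift $M$ to a projective $\hat T$-module and lift $\delta$
to an operator $\hat\delta$. Write $\hat\delta^2=\Omega+z\theta$. Then $\theta$
is a closed endomorphism of $M$ of degree $2$. If $f$ is a closed morphism with
lift $\hat f$, then $[\hat\delta,\hat f]/z$ is a homotopy between $\theta f$ and
$f\theta$. So $\theta$ is well defined and natural (compare
\cite[Lem.~2.23]{MW}). Put $y_k=\theta+u_1+\dots+u_{p_k}$.

Since $\Ext^2(\Delta_A,\Delta_A)=0$, there is a flat lift $\hat\Delta_A$. It is
killed by the same idempotents as $\Delta_A$. So at its generating idempotent,
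the $m$th black block acts through the algebra $T^{(p_m)}$, deformed if $m=k$.
The algebra $T^{(p_m)}$ is concentrated in degree $0$, so its dots vanish, and
its deformation is trivialized by adding $z$ to every dot. Thus the dots act by
$z$ in the $k$th block and by $0$ in the others. It follows that $\Omega$ acts
on $\hat\Delta_A$ by $z\omega$, where
$\omega=\sum_{j\le p_k}u_j-\sum_{j\in A_k}u_j$. Resolve $\hat\Delta_A$ as a
factorization of $\Omega-z\omega$. This resolution lifts one of $\Delta_A$, and
gives $\theta=-\omega$.
\end{proof}

\section{Ladder bimodules}\label{sec:ladder}

\subsection{The case of $Y$-ladders}

Let $\Bp'$ be obtained from $\Bp$ by splitting $p_k=c$ into $(a,b)$. Let $W$ be
the $T^{\Bp'}$-$T^{\Bp}$-bimodule of \cite[\S\S3.1, 3.3]{MW}. It is spanned by
diagrams with one red trivalent vertex, which carries an element of the simple
highest weight module $L_{a,b}$. Put $Y=W\otimes-$, and let $Y^*$ be its derived
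left adjoint. If $a$ or $b$ is $0$, both are the identity.

\begin{proposition}[Mackaay--Webster]\label{prop:MW}
The following hold over any field.
\begin{enumerate}
\item The bimodule $W$ is spanned by reduced diagrams, and is projective as a
right module \cite[3.10, 3.11, 3.22]{MW}.
\item The functor $Y$ commutes with $\fE_i$ and $\fF_i$. For $\Bp=(c)$ it takes
$\Delta_{[c]}$ to $L_{a,b}$ \cite[3.8, 3.9]{MW}.
\item Any two sequences of splittings with the same source and target give
isomorphic bimodules \cite[3.24]{MW}.
\item The functor $Y^*$ is given by the reflection of $W$, so $Y$ commutes with
duality. The right adjoint of $Y$ is $Y^*\tw{-2ab}$ \cite[3.25]{MW}.
\item On Grothendieck groups, $Y$ is the usual intertwiner applied to the $k$th
tensor factor \cite[3.27]{MW}.
\end{enumerate}
\end{proposition}

These results do not use category $\mathcal O$. Their proofs have one input from
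characteristic zero, the Koszulity of a hypertoric algebra. It is used only to
show that the explicit complex $Q_\bullet$ of \cite[Cor.~3.16]{MW} resolves
$L_{1,c-1}$. Here is a proof of this over any field.

Let $\Pi$ be the path algebra of $0\rightleftarrows1$. The vertices of
$\Pi^{\otimes c}$ are the subsets $U\subset[c]$. Let $t$ be the sum of the loops
of length two in the $c$ factors, a central nonzerodivisor, and put
$\Pi'=\Pi^{\otimes c}/(t)$. The algebra of \cite[Prop.~3.14]{MW} is $e\Pi'e$,
where $e$ omits the vertex $[c]$. The Koszul resolution of the simple module at
$\emptyset$ gives a resolution over $\Pi'$ by the Shamash construction
\cite[\S7]{Eis}. It has a projective $P_U$ in degree $-|U|-2r$ for each $U$ and
each $r\ge0$. The terms with $|U|+r<c$ form the subcomplex $Q_\bullet$. For each
$m\ge c$, the terms with $|U|+r=m$ form the Koszul resolution of the simple
module at $[c]$, reduced modulo $t$. Its homology is killed by $e$, so
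$eQ_\bullet$ is a resolution.

The bimodule $W$ and the maps in (1) and (3) are defined by diagrams, so (1) and
(3) hold over $\Z$. Thus $Y$ and $Y^*=\Hom_{T^\Bp}(W,T^\Bp)\Lotimes-$ are
defined over $\Z$, and give adjoint functors between $\cD_\Bp$ and $\cD_{\Bp'}$.
We write $\eta$ and $\epsilon$ for the unit and counit.

Say that $B$ {\bf refines} $A$ if $A$ is obtained from $B$ by replacing runs of
consecutive, pairwise disjoint entries by their unions. For subsets $U,V$, let
$\inv(U,V)$ be the number of pairs $(s,t)\in U\times V$ with $s<t$.

\begin{lemma}\label{lem:standard}
Let $A\in X_\Bp$, $B\in X_{\Bp'}$ and $m=\inv(B_k,B_{k+1})$. If $B$ refines $A$,
then
\begin{gather*}
\RHom(Y\Delta_A,\nabla_B)\cong\RHom(\Delta_B,Y\nabla_A)\cong
\RHom(Y^*\Delta_B,\nabla_A)\cong\Z\tw{-m},\\
\RHom(\Delta_A,Y^*\nabla_B)\cong\Z\tw{2ab-m}.
\end{gather*}
Otherwise all four complexes are acyclic.
\end{lemma}

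\begin{proof}
It suffices to work over a field. By Proposition \ref{prop:MW}(4), each of the
four statements implies the others.

Suppose first that $\Bp=(c)$ and $A=[c]$, so that $Y\nabla_A=L:=L_{a,b}$. If
$m=0$, then $\Delta_B$ is the projective cover of $L$, and the claim is clear.
If $m>0$, choose $i\in B_1$ with $i+1\in B_2$. Exchanging $i$ and $i+1$ gives a
pair $B'$ with $m-1$ inversions. Let $B''$ be obtained from $B$ by replacing
$i+1$ with $i$ in $B_2$. The standard filtration of $\fF_i\Delta_{B''}$ is
\[0\to\Delta_{B'}(-1)\to\fF_i\Delta_{B''}\to\Delta_B\to0 .\]
Since $\fE_iL=0$, we have $\RHom(\fF_i\Delta_{B''},L)=0$. So
$\RHom(\Delta_B,L)\cong\RHom(\Delta_{B'},L)\tw{-1}$, and the claim follows by
induction on $m$.

Next let $A\subset[n]$ be any subset of size $c$. If $i\in A$ and $i+1\notin A$,
then $\fF_i$ is an equivalence on this weight space. It commutes with $Y$ and
replaces $i$ by $i+1$ in the labels of standard modules. This does not change
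$m$, so we are reduced to $A=[c]$.

For general $\Bp$, cut $\Bp$ and $\Bp'$ into three pieces, the middle ones being
$(c)$ and $(a,b)$. The sequence $A$ prescribes a distribution of black strands
among these pieces. Call an idempotent {\bf higher} if its distribution is
obtained from this one by moving strands to earlier pieces. Draw the reduced
diagrams in $W$ with the vertex near the top. We see that a diagram with higher
top factors through a higher idempotent of $T^\Bp$. So the higher idempotents
kill $Y\Delta_A$, and placing diagrams side by side defines a map
\[\mathbb S(\Delta_{A_{<k}}\boxtimes Y\Delta_{A_k}\boxtimes\Delta_{A_{>k}})
\longrightarrow Y\Delta_A .\]
Drawing the vertex near the bottom shows that this map is surjective. The two
sides have the same class by Proposition \ref{prop:MW}(5), so it is an
isomorphism. The previous case and the exactness of $\mathbb S$ now show that
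$Y\Delta_A$ is an iterated extension of the $\Delta_B\tw m$, one for each $B$
refining $A$. This is the first statement.
\end{proof}

\begin{lemma}\label{lem:ff}
The functor $Y$ is fully faithful on modules. Over a field it takes simple
modules to simple modules.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:standard}, $Y^*Y\Delta_A$ is an iterated extension of the
$\Delta_A\tw{2m}$, and $m=0$ for exactly one refinement $B_0$. So its $H^{-1}$
vanishes and its $H^0$ is $\Delta_A$. The counit is nonzero over every field, so
it is an isomorphism on $H^0$. The same then holds for projective modules, which
have standard filtrations, and for all modules by right exactness. This is full
faithfulness.

Lemma \ref{lem:standard} also shows that $Y\Delta_A$ is a quotient of
$\Delta_{B_0}$. So $Y$ takes the head of $\Delta_A$ to a nonzero self-dual
quotient of $\Delta_{B_0}$, and such a quotient is simple.
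\end{proof}

From now on $Y$ also denotes any composite of splittings. Choose for each $\Bp$
one functor $Y$ to $(1,\dots,1)$. By Lemma \ref{lem:ff} and Proposition
\ref{prop:MW}(3), this identifies all the module categories with full
subcategories of a single one, and all the $Y$'s with inclusions. We thus get
isomorphisms between composites of $Y$'s which satisfy every coherence
condition. They are isomorphisms of bimodules, so they pass to the categories
$\cD_\Bp$. We call them {\bf associators}.

\subsection{Tilting objects}

Put $i(A)=\sum_{k<k'}\inv(A_k,A_{k'})$, and let
\[\Delta'_A=\Delta_A\tw{-i(A)},\qquad\nabla'_A=\nabla_A\tw{-i(A)} .\]
With this normalization the four groups of Lemma \ref{lem:standard} become
$\Z\tw{-2m}$, $\Z$, $\Z$ and $\Z\tw{2ab-2m}$, which are all pure. In particular,
in $\cD_\Bp$ we have
\begin{equation}\label{eq:merge}
Y^*\Delta'_B\cong\Delta'_A\quad\text{if $B$ refines $A$},
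\end{equation}
and $Y^*\Delta'_B=0$ if $B$ refines no element of $X_\Bp$.

Call $M\in\cD_\Bp$ {\bf tilting} if $\Ext^*(\overline M,\nabla'_A)$ and
$\Ext^*(\Delta'_A,\overline M)$ are pure for all $A$. Then $\overline M$ is an
iterated extension of objects $\Delta'_A\tw{2d}$, and also of objects
$\nabla'_A\tw{2d}$. Let $\cT_\Bp$ be the graded category of tilting objects,
with morphisms $\Hom^\bullet(M,N)=\bigoplus_d\Hom(M,N\tw{2d})$.

\begin{proposition}\label{prop:tilt}
\begin{enumerate}
\item The functors $Y$ and $Y^*$ preserve tilting objects.
\item If $M$ is tilting and $N$ is tilting or equal to some $\nabla'_A$, the
cohomology of the morphism complex is $\Hom^\bullet(M,N)$. It is free over $S$,
with reduction $\Ext^*(\overline M,\overline N)$.
\item The tilting objects and their shifts generate $\cD_\Bp$.
\item The category $\cD_\Bp$ is equivalent to that of bounded complexes over
$\cT_\Bp$, with bidegree $(i,j)$ going to $(i+j,-j)$. Functors that preserve
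tilting objects act termwise, and morphisms between them are the natural
transformations on $\cT_\Bp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the purity of the four groups above. In (2), the group
$\Ext^*(\overline M,\overline N)$ is pure, since it is built from the groups
$\Ext^*(\Delta'_A\tw{2d},\nabla'_B\tw{2d'})$. So the $u$-adic spectral sequence
degenerates.

For (3), first let $\Bp=(1,\dots,1)$, so that the elements of $X_\Bp$ are words.
A weakly increasing word $B$ is minimal in its weight space, so
$\Delta'_B=\nabla'_B$ is tilting. The subcategory generated by the tilting
objects is stable under $YY^*$. If $B_k\ne B_{k+1}$, then $YY^*\Delta_B$ is an
extension of twists of $\Delta_B$ and $\Delta_{s_kB}$. So this subcategory
contains every $\Delta_B$. For general $\Bp$, apply $Y^*$ and use
\eqref{eq:merge}.

For (4), grade the morphism complexes between tilting objects by $i+j$. Their
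cohomology lies in degree $0$, with $j$ even. Discard the odd values of $j$, so
that the new grading gives the same signs, and truncate. This gives a zigzag of
$S$-linear quasi-equivalences with $\cT_\Bp$. The same truncation applies to the
dg bimodule $\Hom(-,\Phi-)$ of a functor $\Phi$ that preserves tilting objects.
Now use (3).
\end{proof}

\subsection{Localization}

Let $S_\circ$ be obtained from $S$ by inverting all nonzero linear forms with
coefficients in $\{0,\pm1\}$. By Gauss's lemma, the only integers invertible in
$S_\circ$ are $\pm1$. For $A\ne B$, some $y_k$ has eigenvalues on $\Delta_A$ and
$\Delta_B$ that differ by such a form. So after localization there are no
morphisms between $\Delta_A$ and $\Delta_B$. Also
$\End^\bullet(\Delta_A)=S$. Thus the localization of $\cT_\Bp$ is a category of
$X_\Bp$-graded $S_\circ$-modules. We write $v_A$ for the image of $\Delta'_A$.

\begin{lemma}\label{lem:detect}
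Localization is faithful on $\cT_\Bp$. Suppose that $f\colon M\to N$ is a
morphism of degree $0$ in $\cT_\Bp$, that $f$ is invertible after localization,
and that $[\overline M]=[\overline N]$ in the Grothendieck group. Then $f$ is
invertible.
\end{lemma}

\begin{proof}
The first claim follows from freeness. For the second, $f$ induces a map
$\Hom^\bullet(N,\nabla'_A)\to\Hom^\bullet(M,\nabla'_A)$ of graded free
$S$-modules. By purity their graded ranks are determined by the classes, and so
agree. The determinant therefore has degree $0$. It is an integer invertible in
$S_\circ$, hence $\pm1$. So the cone of $f$ is orthogonal to every $\nabla'_A$,
and is zero.
\end{proof}

\begin{proposition}\label{prop:model}
After localization there are identifications
\[Y^*v_B=v_A\ \ (B\text{ refining }A),\qquad
Yv_A=\bigoplus_{B\text{ refining }A}v_B\]
with the following properties. Every associator is an identity matrix. The
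counit $Y^*Yv_A\to v_A$ is $1$ on each summand. The unit $v_B\to YY^*v_B$ is the
inclusion of the summand $v_B$, or zero if $Y^*v_B=0$.
\end{proposition}

\begin{proof}
Each isomorphism \eqref{eq:merge} is unique up to sign. Choose them all. Their
failure to be compatible with the associators is a 2-cocycle with values in
$\{\pm1\}$ on the following poset: sequences of nonempty subsets of $[n]$ in
which each $j$ occurs a fixed number $m_j$ of times, ordered by refinement.

Number the occurrences of each $j$ from left to right. This identifies our poset
with the poset of those faces of the braid arrangement, in coordinates
$x_{j,t}$ with $t\in[m_j]$, which lie in the open convex cone
$\{x_{j,1}<\dots<x_{j,m_j}\text{ for all }j\}$. The open stars of these faces
are convex and cover the cone, so the poset is contractible. We can therefore
change signs to make the isomorphisms \eqref{eq:merge} compatible. This proves
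the statements about $Y^*$, and those about $Y$ follow by adjunction.
\end{proof}

A splitting and a merging of different strands commute. Indeed, the mate of the
associator is an identity matrix after localization, and so is invertible by
Lemmas \ref{lem:standard} and \ref{lem:detect}. We count these isomorphisms
among the associators.

\section{The dual categorical action}\label{sec:action}

In this section all functors act on the categories $\cT_\Bp$.

\subsection{The second adjunction}

Let $Y$ split a strand labeled $b+1$ into strands labeled $1$ and $b$, in either
order. Let $x$ be the class of Lemma \ref{lem:y} for the strand labeled $1$. A
refinement is given by $j\in[n]$ and a $b$-element set $U$ not containing $j$,
and $x$ acts on it by $u_j$. Put $\pi(j,U)=\prod_{t\in U}(u_j-u_t)$.

\begin{lemma}\label{lem:frob}
\begin{enumerate}
\item The map $(\epsilon x^r)_{0\le r\le b}\colon
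Y^*Y\to\bigoplus_{r=0}^b\Id\tw{2r}$ is an isomorphism.
\item There is an adjunction $Y\dashv Y^*\tw{-2b}$, with unit $\eta'$ and counit
$\epsilon'$. After localization, $\eta'$ has component $\pi(j,U)^{-1}$ on the
summand $(j,U)$, and $\epsilon'$ is $\pi(j,U)$ times the projection to this
summand.
\end{enumerate}
\end{lemma}

\begin{proof}
After localization the map in (1) is a Vandermonde matrix, hence invertible. The
classes of the two sides agree by Lemma \ref{lem:standard}, so Lemma
\ref{lem:detect} applies.

Define $\eta'$ by $\epsilon x^r\eta'=\delta_{r,b}$ for $0\le r\le b$. Lagrange
interpolation gives its components. It induces a map
\[\Hom^\bullet(YM,N)\longrightarrow\Hom^\bullet(M\tw{2b},Y^*N)\]
which is invertible after localization. Both sides are free over $S$, and they
have the same graded rank by Proposition \ref{prop:MW}(4). So the determinant is
$\pm1$, as in Lemma \ref{lem:detect}. Thus $\eta'$ is the unit of an adjunction,
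and the zigzag identity gives the formula for $\epsilon'$.
\end{proof}

\subsection{KLR relations}

Let $F_i=Y^*Y$, where $Y$ splits a strand labeled $1$ off the right of the $i$th
strand and $Y^*$ merges it with the next strand. We set $F_i=0$ if a label would
leave $[0,n]$. By Lemma \ref{lem:frob}, the right adjoint $E_i$ is the opposite
ladder, up to shift. Let $x$ be the class of Lemma \ref{lem:y} on the rung.

The {\bf move} $(i,j)$ transfers $j$ from $A_i$ to $A_{i+1}$. It is allowed if
$j\in A_i\setminus A_{i+1}$. After localization, $F_{i_r}\cdots F_{i_1}v_A$ has
a basis indexed by the allowed sequences
$\Bm=((i_1,j_1),\dots,(i_r,j_r))$, and $x_s$ acts by $u_{j_s}$.

We define $\psi\colon F_{i'}F_i\to F_iF_{i'}$ by the recipe of
\cite[Def.~4.3]{MW}, using the adjunctions above.
\begin{itemize}
\item If $|i-i'|>1$, then $\psi$ is an associator.
\item If $i=i'$, use associators to write $F_iF_i$ as a ladder with one rung
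labeled $2$, which contains a bigon with sides labeled $1$. Let
$\psi=\eta'\epsilon$ on the bigon, taking $x$ on the side of the first move.
\item If $|i-i'|=1$, let $b$ be the label of the upright shared by the two
rungs. Consider the two chains of splittings
\[(b+1)\xrightarrow{Y_1}(1,b)\xrightarrow{Y_2}(1,b-1,1),\qquad
(b+1)\xrightarrow{Y_3}(b,1)\xrightarrow{Y_4}(1,b-1,1).\]
Up to associators, $F_{i+1}F_i$ and $F_iF_{i+1}$ differ only in that the first
contains $Y_3Y_1^*$ where the second contains $Y_4^*Y_2$. The two maps $\psi$
are
\begin{gather*}
Y_4^*Y_2\xrightarrow{\eta}Y_4^*Y_2Y_1Y_1^*\cong Y_4^*Y_4Y_3Y_1^*
\xrightarrow{\epsilon}Y_3Y_1^*,\\
Y_3Y_1^*\xrightarrow{\eta'}Y_4^*Y_4Y_3Y_1^*\cong Y_4^*Y_2Y_1Y_1^*
\xrightarrow{\epsilon'}Y_4^*Y_2 .
\end{gather*}
If $b$ is $0$ or $n$, one of the two functors vanishes and $\psi=0$.
\end{itemize}

Let $\Bm^s$ be the result of exchanging the $s$th and $(s+1)$st moves of $\Bm$,
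interpreted as $0$ if it is not allowed. Call two moves {\bf blocked} if they
have the same $j$ and adjacent values of $i$. Consecutive moves can be exchanged
exactly when they are not blocked. Also, the same move never occurs twice among
three consecutive ones.

\begin{lemma}\label{lem:psi}
After localization,
\begin{equation}\label{eq:psi}
\psi_s\Bm=\begin{cases}
(\Bm-\Bm^s)/(u_{j_s}-u_{j_{s+1}})&i_{s+1}=i_s,\\
(u_{j_s}-u_{j_{s+1}})\,\Bm^s&i_{s+1}=i_s+1,\\
\Bm^s&\text{otherwise}.
\end{cases}
\end{equation}
The maps $x$ and $\psi$ satisfy the KLR relations.
\end{lemma}

\begin{proof}
Use Proposition \ref{prop:model} and Lemma \ref{lem:frob}. The formulas for
distant and for equal colors are immediate. For adjacent colors, let $U$ be the
set on the shared upright, $j$ the element entering it, and $j'$ the element
leaving it. If $j=j'$, both maps vanish. If $j\ne j'$, the first map has
coefficient $1$, and the second has coefficient
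$\pi(j,U)/\pi(j,U\setminus j')=u_j-u_{j'}$. This proves \eqref{eq:psi}.

By Lemma \ref{lem:detect}, the relations can be checked on \eqref{eq:psi}. Those
on two strands can be read off directly. For the cubic relation, consider three
moves. If no two are blocked, every reordering is allowed. Then \eqref{eq:psi}
is the transpose of the polynomial representation \cite[\S2.3]{KL}, evaluated at
$x_s=u_{j_s}$, and the relation holds.

If two of the moves are blocked, every term which reverses their order vanishes.
So $\psi_1\psi_2\psi_1\Bm=\psi_2\psi_1\psi_2\Bm=0$, unless $i_1=i_3=i_2\pm1$. In
that case only multiples of $\Bm$ remain, and
\[(\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2)\Bm=
\frac{Q_{i_1,i_2}(u_{j_1},u_{j_2})-Q_{i_1,i_2}(u_{j_3},u_{j_2})}
{u_{j_1}-u_{j_3}}\,\Bm ,\]
which is the required relation.
\end{proof}

\subsection{Commutator relations}

\begin{theorem}\label{thm:action}
These data define an $S$-linear action of $\cU_\ell$ on the categories
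$\cT_\Bp$, and hence on the categories $\cD_\Bp$.
\end{theorem}

\begin{proof}
It remains to check (U2) and (U3), which we do using Lemma \ref{lem:detect}. Let
$q$ be the class of $\tw1$. By Lemma \ref{lem:standard}, the functor
$F_i\tw{-p_{i+1}}$ sends $[\Delta_A]$ to
\[\sum_{j\in A_i\setminus A_{i+1}}
q^{\#\{t\in A_i:\,t<j\}-\#\{t\in A_{i+1}:\,t<j\}}\,[\Delta_{(i,j)A}] .\]
This, with the analogous formula for the opposite ladder, is the standard action
of $U_q(\mathfrak{gl}_\ell)$ on $(\bigwedge_q\mathbb C^\ell)^{\otimes n}$. With
these shifts, $x$, $\psi$ and the adjunction have their usual degrees. So the
source and target of each map in (U2) and (U3) have the same class.

After localization, $E_iv_A$ has a basis of inverse moves, which we normalize so
that the unit and counit of $F_i\dashv E_i$ have coefficients $1$. Then the
entries of $\sigma_{ii'}$ are entries of \eqref{eq:psi}.

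For $i\ne i'$, the map $\sigma_{ii'}$ exchanges an inverse move $(i,j)$ with a
move $(i',j')$. If $|i-i'|=1$, neither order is allowed when $j=j'$. In all
cases we get a bijection of bases, with coefficients $1$ or
$\pm(u_j-u_{j'})$ where $j\ne j'$. These are units of $S_\circ$.

For $i=i'$, the components from $v_A$ to $v_{A'}$ with $A'\ne A$ are likewise
given by units $\pm(u_j-u_{j'})^{-1}$. On the component $v_A$, the matrix of
$\sigma_{ii}$ is
\[\bigl((u_j-u_{j'})^{-1}\bigr),\qquad j\in A_{i+1}\setminus A_i,\quad
j'\in A_i\setminus A_{i+1}.\]
The dotted units or counits complete it to a square matrix, by adding the
vectors $(u_{j'}^r)_{j'}$ or $(u_j^r)_j$ for $0\le r<|\lambda|$. The result is a
Cauchy--Vandermonde matrix. Its determinant is, up to sign, a ratio of products
of differences of distinct variables, and so is a unit of $S_\circ$.

The action extends to $\cD_\Bp$ by Proposition \ref{prop:tilt}(4).
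\end{proof}

\begin{lemma}\label{lem:divided}
Up to shift, $F_i^{(a)}$ and $E_i^{(a)}$ act by the ladders with one rung
labeled $a$. For any splitting $Y$, the functor $Y^*Y$ is a sum of functors
$\Id\tw{2r}$ with $r\ge0$, in which $r=0$ occurs once.
\end{lemma}

\begin{proof}
By associators, $F_i^a$ is the ladder with rung $a$, with $Z^*Z$ inserted in the
rung, where $Z$ splits $(a)$ into $(1,\dots,1)$. By Lemma \ref{lem:frob}(1), the
counit $\epsilon$ of $Z$ is a split surjection. The divided power is the image
of the nilHecke idempotent $e_a=x^\rho\psi_{w_0}$.

After localization, both maps act on the span of the orderings of a set of $a$
moves. The counit takes the sum of the coordinates. By \eqref{eq:psi}, the map
$e_a$ is nonzero and kills every difference $\Bm-\Bm^s$. So the two maps have
the same kernel. Both kernels are direct summands before localization, so by
faithfulness they agree there too. Hence $\epsilon$ identifies $F_i^{(a)}$ with
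the ladder. The claim for $E_i^{(a)}$ follows by taking adjoints.

In particular, up to shift, a single splitting is $F^{(b)}$ on the weight
$(c,0)$, and $Y^*Y$ is $E^{(b)}F^{(b)}$. This is a sum of shifts of the identity
\cite{KLMS}, and Lemma \ref{lem:standard} determines the shifts. The general
case follows by composition.
\end{proof}

\section{Knot homology}\label{sec:knot}

\subsection{Braiding}

Webster's braiding functor $\BB_i$ is derived tensor product with the bimodule
$\fB_i$ of diagrams with one crossing of red strands \cite[\S6]{Web}. We use two
facts from \cite{MW}, neither of which depends on category $\mathcal O$.
\begin{enumerate}
\item[(B1)] The functors $\BB_i$ and $Y$ satisfy the fork slide relations, up to
shift \cite[Prop.~5.1 and the remark after it]{MW}.
\item[(B2)] If $p_i=p_{i+1}=1$, then up to shift $\fB_i$ is the kernel of the
unit $T^\Bp\to YY^*T^\Bp$, which is surjective \cite[proof of Thm.~5.3]{MW}.
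\end{enumerate}
The maps involved are bimodule maps defined on diagrams. Their exactness
properties, and the vanishing of higher Tor groups, pass from fields to $\Z$. So
both facts hold for the functors on $\cD_\Bp$.

\begin{proposition}\label{prop:braid}
The functors $\BB_i$ and $\Theta_i$ on $\cD_\Bp$ are isomorphic up to shift.
\end{proposition}

\begin{proof}
For $p_i=p_{i+1}=1$, this is (B2) together with Proposition \ref{prop:tilt}(4).
In general, let $Y$ split both strands completely into strands labeled $1$. By
Lemma \ref{lem:divided}, $Y$ is a product of divided powers, after inserting
strands labeled $0$. Apply the fork slides for $\BB$ and for $\Theta$, and the
first case to each crossing of the cabled braid. This gives
$Y\BB_i\cong Y\Theta_i$ up to shift. So a shift $\Phi$ of $\BB_i\Theta_i^{-1}$
satisfies $Y\Phi\cong Y$. We show that $\Phi\cong\Id$.

By Lemma \ref{lem:frob}(1), $Y^*Y$ is a sum of functors $\Id\tw{2r}$, $r\ge0$,
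and $\epsilon$ is the projection to the unique summand with $r=0$. So $\Phi$ is
a summand of $Y^*Y\Phi\cong Y^*Y$. In particular it preserves tilting objects.

The identity of $\cT_\Bp$ has no endomorphisms of negative degree. Indeed, such
an endomorphism extends to $\cD_\Bp$ and acts on $\Delta_A$ by an element of
$S$, hence by $0$, so it vanishes after localization. Since $\Phi$ is a summand
of $Y^*Y$, it follows that $\Hom(\Phi\tw{2r},\Id)=0$ for $r>0$. Therefore
\[\Hom(Y\Phi,Y)=\Hom(Y^*Y\Phi,\Id)=\Hom(\Phi,\Id).\]
So our isomorphism is $Y\gamma$ for some $\gamma\colon\Phi\to\Id$. As $\Id$ is a
summand of $Y^*Y$, the map $\gamma$ is invertible.
\end{proof}

Theorem \ref{thm:action}, Lemma \ref{lem:divided} and Proposition
\ref{prop:braid} prove Theorem \ref{thmB}. Its last sentence follows by base
change along $S\to\Bbbk$.

\subsection{Fundamental labels}

Webster's cup for $(\omega_a,\omega_{n-a})$ is the functor $Y$ for the splitting
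of $n$ into $(a,n-a)$, with the strand labeled $n$ erased. His cap is $Y^*$, up
to shift. See \cite[\S7]{Web} and \cite[\S5]{MW}. Crossings are given by
$\BB_i^{\pm1}$, and a crossing with an erased strand is the identity. All these
functors are defined on the categories $\cD_\Bp$. Let $\Phi_D$ be their
composite for a diagram $D$.

The set $X_\Lambda$ has one element. Let $C$ be the corresponding standard
object. The complex $\Hom(C,\Phi_DC)$ is free over $S$, and its reduction modulo
$u$ is Webster's complex.

\begin{proof}[Proof of Theorem \ref{thmA}(2), and of (1) for fundamental labels]
The object $C$ is tilting, $\End^\bullet(C)=S$, and $E_iC=0$ for all $i$. The
dot on $F_rC$ has eigenvalues $u_1,\dots,u_n$, so its cyclotomic polynomial is
$\prod_j(x-u_j)$. By Theorem \ref{thmB}, the functor of each elementary tangle
is a shift of the corresponding factor of $\cZ(D)$. By Proposition
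\ref{prop:tilt}(4), the complex $\Hom(C,\Phi_DC)$ is therefore homotopy
equivalent to $\Hom^\bullet(C,\cZ(D)C)$, after the regrading
$(i,j)\mapsto(i+j,-j)$ and a shift. By Theorem \ref{thm:rou}, the latter is the
equivariant foam complex. Now tensor with $\Bbbk$ over $S$.
\end{proof}

\subsection{Cobordisms}

A cobordism is presented by a movie. Each step is either an isotopy move, that
is, a Reidemeister move or a change of height function, or else a handle.
Webster assigns to an isotopy move an isomorphism between the two functors. He
assigns to a handle a unit or counit of an adjunction between a cup and a cap
\cite[\S8]{Web}. Such isomorphisms and adjunctions exist over $\Z$ by Theorem
\ref{thmB}, and we fix any choice of them.

The maps of \cite{ETW} are of the same two kinds. Isotopy moves give homotopy
equivalences. Handles give cup, cap and saddle foams, which are units and
counits because foams are taken up to isotopy. These maps define a functor,
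also over $\Z$ \cite[Thm.~4.5 and \S1.6]{ETW}.

\begin{proof}[Proof of Theorem \ref{thmA}(3)]
Set $u=0$ and work over $\Z$. Let $\cI_\Bp$ be the category generated under sums
and summands by the tilting objects $XC$, for $X\colon\Lambda\to\Bp$. In the
foam theory, a horizontal slice of a diagram carries the category of webs below
it, and an elementary tangle acts by gluing on its complex. After edges labeled
$n$ are added, these complexes are the factors of $\cZ(D)$ \cite[\S4]{QR}. By
Theorem \ref{thm:rou}, the ladder webs generate a category equivalent to
$\cI_\Bp$.

So both theories attach to an elementary tangle a complex of bimodules over the
categories $\cI_\Bp$. We have fixed isomorphisms between these complexes, up to
shift, in the derived category of bimodules. Their composites are the
isomorphisms in (1). Both theories attach to each step of a movie a morphism in
this derived category. It suffices to show that the two morphisms agree up to
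sign.

Call a complex of bimodules $\Phi$ {\bf rigid} if $\Hom(\Phi\tw{2r},\Phi)$ is
$\Z$ for $r=0$ and vanishes for $r>0$. The identity is rigid. Indeed, by Theorem
\ref{thm:rou}, $\cI_\Bp\otimes\Q$ is the category of projectives over a
cyclotomic KLR algebra of type A. The center of this algebra is generated by
symmetric polynomials in the dots \cite{Bru08,BK}. So it is nonnegatively
graded, with $\Q$ in degree $0$. The claim over $\Z$ follows because the
morphism groups of $\cI_\Bp$ are free.

If $\Phi$ is rigid, so are its composites with equivalences. So are $Y\Phi$ and
$\Phi Y^*$, by Lemma \ref{lem:divided} and the identities
\[\Hom(Y\Phi\tw{2r},Y\Phi)=\Hom(Y^*Y\Phi\tw{2r},\Phi),\qquad
\Hom(\Phi Y^*\tw{2r},\Phi Y^*)=\Hom(\Phi Y^*Y\tw{2r},\Phi).\]
The tangles in an isotopy move are isotopic to a composite of caps, then a
braid, then cups. Their bimodules are therefore rigid, and any two isomorphisms
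between them agree up to sign. An adjunction between a given cup and cap is
unique up to an automorphism of the cup, so its unit and counit are also unique
up to sign. This proves the claim over $\Z$, and it follows over $\Bbbk$ by base
change.
\end{proof}

The Corollary follows: give each elementary cobordism the sign which makes its
map equal to that of \cite{ETW}.

\subsection{Arbitrary labels}

Present $L$ as the plat closure of a braid $\beta$, and let $\bla$ be the
sequence of labels at the bottom of $\beta$. Write each label as a sum of
fundamental weights, and cable accordingly. This gives a sequence $\Bp$ divided
into groups, a braid $\beta^c$, and a link with fundamental labels. Let $L_s$ be
this link with $s$ full twists inserted in each group, below $\beta^c$. In both
theories, normalize the twists so that they fix the standard module with no
black strands. The homology $\cH(L)$ is defined by letting $s\to\infty$
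\cite{Cau,QR}. In each bidegree it is the stable value of $\cH(L_s)$.

Let $e\in T^\Bp$ be the sum of the idempotents in which no black strand
separates two red strands of the same group. We use the same letter for other
orderings of the red strands. Then $eT^\Bp e$ is Webster's algebra $T^{\bla}$
(see \cite[\S5]{MW}). On complexes bounded above, consider the functors
$\iota=T^\Bp e\Lotimes_{T^{\bla}}-$ and $\iota_*=e\cdot-$. Let $\tau$ be the
positive half twist on every group. The next lemma is a version over $\Z$ of
\cite[Prop.~5.6]{MW}.

\begin{lemma}\label{lem:twist}
We have $\BB_\tau\iota\cong\iota$ and $\iota_*\BB_\tau\cong\iota_*$. If $M$ is
concentrated in degrees $\le0$ and $\iota_*M=0$, then $\BB_\tau M$ is
concentrated in degrees $\le-1$.
\end{lemma}

\begin{proof}
The functor $\BB_\tau$ is derived tensor product with a single bimodule
$\fB_\tau$. Before violated diagrams are killed, this bimodule has a basis of
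reduced diagrams with dots, and the reduced diagram for each permutation can be
chosen freely \cite[\S6]{Web}. If the bottom of a diagram is a summand of $e$,
we can put all red crossings at the very bottom. This gives
$\fB_\tau e\cong Te$, and by reflection $e\fB_\tau\cong eT$. The first two
claims follow.

For a general reduced diagram, draw all strands as straight lines, placing the
red endpoints so that the red lines of each group meet in one point at height
$1/2$. After a small perturbation, this diagram factors through $e$ just below
the red crossings. Thus $\fB_\tau=\fB_\tau eT$, and
$H^0(\BB_\tau M)=\fB_\tau\otimes H^0(M)=0$.
\end{proof}

By Lemma \ref{lem:twist}, the kernel of $\iota_*$ consists of those $M$ for
which the top degree of $\BB_\tau^sM$ tends to $-\infty$. Cabled braids commute
with $\tau$. So they preserve this kernel, and hence its left orthogonal, which
is the image of $\iota$. For a positive crossing, replacing red strands by their
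cables identifies $\fB_\beta$ with $e\fB_{\beta^c}e$ \cite[Cor.~5.8]{MW}. Taking
products and inverses, we get
\begin{equation}\label{eq:cable}
\BB_{\beta^c}\,\iota\cong\iota\,\BB_\beta\quad\text{for every braid }\beta .
\end{equation}

Over a field, Webster's complex for $L$ is, up to shift,
\begin{equation}\label{eq:plat}
\dot M_1\Lotimes_{T^{\bla'}}\BB_\beta M_2 .
\end{equation}
Here $\bla'$ is the sequence at the top of $\beta$, the dot denotes reflection,
and $M_1,M_2$ are the modules produced by the cups \cite[\S7]{Web}. Each $M_i$
is an external product of modules $L_\lambda$, where $L_\lambda$ is the unique
simple $T^{(\lambda,\lambda^*)}$-module of weight zero killed by all $\fE_i$.

Let $N_1,N_2$ be the modules produced by the cabled cups. They are free over
$\Z$, and are external products of modules $N_\lambda$, one for each nest of
cups. Over a field, $N_\lambda$ is simple by Lemma \ref{lem:ff}, and is killed
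by the $\fE_i$. Its image $eN_\lambda$ is nonzero, because its class is the
projection of the coevaluation vector to $V_\lambda\otimes V_\lambda^*$. So
$eN_\lambda$ is simple and killed by the $\fE_i$, and it is $L_\lambda$ up to
shift. Thus $eN_i$ is a lattice whose reduction to every field is $M_i$. We use
these lattices to define \eqref{eq:plat}, and so $\cK(L;\Bbbk)$, over any ring.

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
By \eqref{eq:cable}, the complex \eqref{eq:plat} is
$\dot N_1\Lotimes\BB_{\beta^c}\,\iota\iota_*N_2$. The cone of
$\iota\iota_*N_2\to N_2$ is concentrated in degrees $\le0$ and is killed by
$\iota_*$. Apply $\BB_\tau^{2s}$. By Lemma \ref{lem:twist} we obtain a map
\[\iota\iota_*N_2\longrightarrow\BB_\tau^{2s}N_2\]
whose cone is concentrated in degrees $\le-2s$. The functor
$\dot N_1\Lotimes\BB_{\beta^c}-$ has finite amplitude and does not depend on
$s$. Hence, for each $i$ and all large $s$,
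\[\cK^{i,j}(L;\Bbbk)\cong\cK^{i,j}(L_s;\Bbbk)\cong\cH^{i+j,-j}(L_s;\Bbbk).\]
The second isomorphism is the case of fundamental labels. By our normalization
of the twists, the overall shift does not depend on $s$. For large $s$ the last
group is $\cH^{i+j,-j}(L;\Bbbk)$. This completes the proof of Theorem
\ref{thmA}.
\end{proof}

\end{document}
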